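# Making a diffeomorphism surjective by pushing compact sets into its image: a short proof of the image extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** To write an observer in the coordinates of the observed system, one needs a change of coordinates whose image is the whole space. Bernard, Andrieu and Praly gave two conditions under which a diffeomorphism can be made surjective without being changed on a given compact set, and treated them by two different constructions.

We show that each condition implies, in a few lines, that any compact set can be pushed into the image while a given compact part of the image stays fixed. Repeating such pushes proves the theorem. The proof uses only cut-off functions, flows and compactness. It needs no hitting time, no inverse or implicit function theorem, no isotopy extension and no local linearization.

## 1. Introduction

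### 1.1. Context

A nonlinear observer is usually designed in coordinates $\xi=\tau_a^*(x)$ which are not those of the model. When $\tau_a^*$ is a diffeomorphism, the observer can be written in the $x$-coordinates by inverting a Jacobian matrix. This works only as long as the observer state stays in the image of $\tau_a^*$.

For example, the high gain observer for the bioreactor of [7], as discussed in [1], uses

$$
\tau_a^*(x)=\Big(x_1,\ \frac{a_1x_1x_2}{a_2x_1+x_2}\Big),\qquad x_1>\varepsilon_1,\quad x_2>-a_2x_1, \tag{1.1}
$$

where $a_1,a_2,\varepsilon_1>0$. The image is the wedge

$$
E=\{\xi\in\mathbb R^2:\ \xi_1>\varepsilon_1,\ \xi_2<a_1\xi_1\}. \tag{1.2}
$$

The observer state may leave this wedge during a transient, and the estimate of $x$ then ceases to exist.

The remedy of Bernard, Andrieu and Praly [1] is to modify $\tau_a^*$ away from the system trajectories so that its image becomes the whole space. Their image extension theorem, Theorem 1.2 below, says that this is possible in two cases.

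In case a), a vector field crosses the boundary of the image inwards. The proof in [1] introduces the time needed to reach the boundary and obtains its regularity from the implicit function theorem. It then studies the layer swept by the boundary and reparametrizes the solutions in that layer.

In case b), the domain is diffeomorphic to $\mathbb R^m$. The proof in [1] combines case a) with the isotopy extension theorem [9, Chapter 8]. Case b) also follows from the disc theorem of Palais [12] and Cerf [4], and Palais' argument is the shortest earlier proof of it known to us; see [8] for an exposition and [6] for a recent use. It first modifies the map so that it is linear near a point, which requires checking that the modified map is still a diffeomorphism. It then conjugates a radial contraction. It does not cover case a), where the image is not known beforehand to be diffeomorphic to $\mathbb R^m$.

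Here both cases are reduced to one elementary condition. The ingredients are classical:

- Pushing along the given vector field is the idea of [1], and conjugating a radial contraction is the idea of Palais.
- Building a map as a limit which is stationary on compact sets is a standard device of geometric topology. It appears in work on monotone unions of cells [3], engulfing [14] and uniqueness of open neighborhoods [11, 13]. Related limits serve to remove closed sets from symplectic manifolds; see [10] and the references there.

Our contribution is to observe that, once this last device is used, both the analysis of the boundary in case a) and the linearization in case b) can be dropped.

### 1.2. Problem statement

Fix $r\in\{1,2,\dots,\infty\}$. Unless stated otherwise, diffeomorphisms are $C^r$. A diffeomorphism *of* $\mathbb R^m$ maps $\mathbb R^m$ onto itself. A map *fixes* a set if it is the identity on that set. We write $\mathcal B_a$ for the open ball of radius $a$ centered at the origin.

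Throughout, $\mathcal O_a$ and $E$ are open subsets of $\mathbb R^m$, and $\tau_a^*$ is a diffeomorphism from $\mathcal O_a$ onto $E$.

**Problem 1** (Problem 2 of [1]). *For a compact set $K\subset\mathcal O_a$, find a diffeomorphism $\tau_e^*$ from $\mathcal O_a$ onto $\mathbb R^m$ which coincides with $\tau_a^*$ on $K$.*

**Definition 1.1** (Condition $\mathbb B$, [1]). The set $E$ satisfies Condition $\mathbb B$ if one can find a $C^1$ function $\kappa:\mathbb R^m\to\mathbb R$, a bounded $C^1$ vector field $\chi$ on $\mathbb R^m$ and a closed set $K_0\subset E$ with these properties:

1. $E=\{\kappa<0\}$;
2. $K_0$ is globally attractive for $\dot z=\chi(z)$;
3. $\frac{\partial\kappa}{\partial z}(z)\,\chi(z)<0$ wherever $\kappa(z)=0$.

Item 2 means that each solution eventually stays in any given neighborhood of $K_0$. For compact $K_0$, which is how the proof in [1] treats it, this says that the distance to $K_0$ tends to zero. We use only the consequence, also used in [1], that *every solution enters $E$*. Appendix A shows that the theorem is false under a reading of item 2 which does not guarantee this.

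**Theorem 1.2** (Image extension). *Assume one of the following:*

*a) $E$ satisfies Condition $\mathbb B$, with $\chi$ of class $C^r$;*

*b) $\mathcal O_a$ is $C^r$-diffeomorphic to $\mathbb R^m$.*

*Then Problem 1 has a $C^r$ solution for every compact set $K\subset\mathcal O_a$.*

The theorem of [1, Section 3] consists of case a) with $r=1$ and case b) with $r=2$.

### 1.3. A sufficient condition allowing us to make the image the whole space

**Definition 1.3** (Condition $\mathbb P$). The set $E$ satisfies Condition $\mathbb P$ if, for all compact sets $C\subset E$ and $L\subset\mathbb R^m$, some diffeomorphism $h$ of $\mathbb R^m$ fixes $C$ and satisfies $h(L)\subset E$.

**Proposition 1.4.** *If $E$ satisfies Condition $\mathbb P$, then Problem 1 has a solution for every compact set $K\subset\mathcal O_a$.*

*Proof.* Choose compact sets $L_0\subset L_1\subset\cdots$ whose interiors cover $\mathbb R^m$, with $L_0=\tau_a^*(K)$. Choose compact sets $C_0\subset C_1\subset\cdots$ in $E$ whose interiors cover $E$.

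We construct diffeomorphisms $\phi_k$ of $\mathbb R^m$ with $\phi_k(L_k)\subset E$, starting from $\phi_0=\mathrm{Id}$. Given $\phi_k$, Condition $\mathbb P$ provides $h_k$ which fixes $C_k\cup\phi_k(L_k)$ and sends $\phi_k(L_{k+1})$ into $E$. Set $\phi_{k+1}=h_k\circ\phi_k$. Then $\phi_{k+1}(L_{k+1})\subset E$, and

$$
\phi_{k+1}=\phi_k\ \text{ on } L_k,\qquad \phi_{k+1}^{-1}=\phi_k^{-1}\ \text{ on } C_k .
$$

So we can define $C^r$ maps $\phi:\mathbb R^m\to E$ and $\psi:E\to\mathbb R^m$ by

$$
\phi=\phi_k\ \text{ on } L_k,\qquad \psi=\phi_k^{-1}\ \text{ on } C_k .
$$

For $z\in\mathbb R^m$ and $k$ large, we have $z\in L_k$ and $\phi(z)\in C_k$, so $\psi(\phi(z))=z$. For $y\in E$ and $k$ large, we have $y\in C_k$ and $\psi(y)\in L_k$, so $\phi(\psi(y))=y$. Thus $\psi$ is a diffeomorphism from $E$ onto $\mathbb R^m$. It fixes $L_0$, because its inverse equals $\phi_0$ there. Hence $\tau_e^*=\psi\circ\tau_a^*$ solves Problem 1. $\square$

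It remains to check Condition $\mathbb P$ in cases a) and b).

## 2. About Condition $\mathbb P$: Pushing a compact set into the image

Let $C\subset E$ and $L\subset\mathbb R^m$ be compact. We use two textbook facts. Two disjoint closed sets can be separated by a smooth function with values in $[0,1]$. A bounded $C^r$ vector field on $\mathbb R^m$ has a flow, defined for all times, made of $C^r$ diffeomorphisms of $\mathbb R^m$.

### 2.1. Proof of part a) of Theorem 1.2

Take a smooth function $\rho:\mathbb R^m\to[0,1]$ equal to $0$ on $C$ and to $1$ outside $E$. Let $Z_t$ be the flow of $\rho\chi$. Each $Z_t$ fixes $C$. Since $\rho\chi=\chi$ outside $E$, the solutions of $\dot z=\rho(z)\chi(z)$ have two properties.

- *Each of them enters $E$.* Otherwise it would be, for $t\ge0$, a solution of $\dot z=\chi(z)$ which never enters $E$.
- *None of them leaves $E$.* At a first exit time, $\kappa$ would reach $0$ from below along the solution. Its time derivative would be nonnegative there, contradicting item 3 of Condition $\mathbb B$.

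Therefore the open sets $Z_t^{-1}(E)$, $t\ge 0$, cover $\mathbb R^m$ and increase with $t$. By compactness, one of them contains $L$. The corresponding $h=Z_t$ is as required in Condition $\mathbb P$. $\square$

### 2.2. Proof of part b) of Theorem 1.2

We need the usual radial contractions.

**Lemma 2.1.** *Let $0<a<b$ and let $M\subset\mathbb R^m$ be compact. There is a smooth diffeomorphism of $\mathbb R^m$ which sends $M$ into $\mathcal B_b$ and fixes both $\mathcal B_a$ and the complement of some compact set.*

*Proof.* Take $R>b$ with $M\subset\mathcal B_R$. Take a smooth compactly supported function $\beta\ge0$, equal to $0$ on $\mathcal B_a$ and to $1$ on $\{b\le|z|\le R\}$. Along the solutions of $\dot z=-\beta(z)z$, the norm never increases, and it decays like $e^{-t}$ while it lies in $[b,R]$. The flow at time $\ln(R/b)$ has the stated properties. $\square$

In case b), there is a diffeomorphism $\lambda$ from $\mathbb R^m$ onto $E$. After translating $E$, we may assume $\lambda(0)=0$. Choose $\varepsilon>0$ with $\mathcal B_{2\varepsilon}\subset E$.

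We first shrink $C$ inside $E$. Lemma 2.1 gives a diffeomorphism $s$ which sends $\lambda^{-1}(C)$ into the neighborhood $\lambda^{-1}(\mathcal B_\varepsilon)$ of the origin and fixes the complement of a compact set. The diffeomorphism $\lambda\circ s\circ\lambda^{-1}$ of $E$ is then the identity outside a compact subset of $E$. So it extends by the identity to a diffeomorphism $S$ of $\mathbb R^m$, and

$$
S(E)=E,\qquad S(C)\subset\mathcal B_\varepsilon .
$$

We then contract the ambient space. Lemma 2.1 gives a diffeomorphism $c$ which fixes $\mathcal B_\varepsilon$ and sends $S(L)$ into $\mathcal B_{2\varepsilon}$. The diffeomorphism

$$
h=S^{-1}\circ c\circ S
$$

fixes $C$ and satisfies $h(L)\subset S^{-1}(\mathcal B_{2\varepsilon})\subset E$. This is Condition $\mathbb P$. With Proposition 1.4, the proof of Theorem 1.2 is complete. $\square$

## 3. About the assumptions of Theorem 1.2

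Nothing in this section is needed for the theorem. We first note that no generality is lost in passing through Condition $\mathbb P$.

**Corollary 3.1.** *The following are equivalent:*

1. *$E$ satisfies Condition $\mathbb P$;*
2. *Problem 1 has a solution for every compact set $K\subset\mathcal O_a$;*
3. *$\mathcal O_a$ is diffeomorphic to $\mathbb R^m$.*

*Proof.* Proposition 1.4 gives $1\Rightarrow2$. Any solution of Problem 1 proves 3. Section 2.2 gives $3\Rightarrow1$. $\square$

**Remark 1** (No regularity of the boundary is needed). Case a) remains true if we only assume that $E$ is forward invariant for a bounded $C^r$ vector field $\chi$ all of whose solutions enter $E$. Indeed, in Section 2.1 choose $\rho=1$ on a neighborhood of $\mathbb R^m\setminus E$. A solution of $\dot z=\rho(z)\chi(z)$ leaving $E$ would solve $\dot z=\chi(z)$ on a short interval ending at its first exit time. This contradicts forward invariance. The rest of the proof is unchanged.

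**Example 1** (Bioreactor). The wedge (1.2) has a corner, so it does not satisfy Condition $\mathbb B$, and [1] treats it as an intersection of two half-planes. Pick $p\in E$ and let

$$
\chi(\xi)=\frac{p-\xi}{\sqrt{1+|p-\xi|^2}} .
$$

The solutions converge to $p$ along straight segments, and $E$ is open and convex. So Remark 1 applies directly to the map (1.1). $\triangle$

**Remark 2** (Fixing an unbounded set). In case a), let $F\subset E$ be closed in $\mathbb R^m$, and choose every cut-off function $\rho$ to vanish on $F$ too. Then all the $h_k$ fix $F$, and so does $\phi$. This recovers the technical lemma behind case a) in [1], without its assumption that $F$ lies at a positive distance from the boundary of $E$.

**Remark 3** (No derivative is used in case b)). Proposition 1.4 and Section 2.2 hold word for word for homeomorphisms. The resulting statement is a classical consequence of the generalized Schoenflies theorem [2]. It shows, however, that the linearization step of Palais' proof has been removed and is not hidden elsewhere: for homeomorphisms, that step rests on the stable homeomorphism and annulus theorems [8]. The method of [8] gives in addition a control of the support of the extension, which Problem 1 does not ask for and which we do not obtain.

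## 4. Conclusion

Both parts of the image extension theorem follow from the possibility of pushing one compact set into the image while another stays fixed. In case a), the push is the flow of the given vector field, cut off on the set to be fixed. In case b), it is a conjugate of a radial contraction. One exhaustion argument then finishes both cases, with no loss of regularity.

On each compact set, the resulting change of coordinates is a finite composition of such pushes, but it is not given by a single formula. For implementation, the expression obtained in [1] for case a) remains preferable when the time to reach the boundary can be computed.

## Appendix A. On attractiveness in Condition $\mathbb B$

For an unbounded $K_0$, item 2 of Definition 1.1 cannot be read as saying only that the distance to $K_0$ tends to zero. In $\mathbb R^2$, take

$$
\kappa(z)=e^{-2z_1}-z_2^2,\qquad \chi(z)=(1,0),\qquad K_0=\{|z_2|\ge 2e^{-z_1}\}.
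$$

The set $K_0$ is closed and contained in $E=\{\kappa<0\}=\{|z_2|>e^{-z_1}\}$, and $\frac{\partial\kappa}{\partial z}\chi=-2e^{-2z_1}<0$. The distance from the solution $(z_1+t,z_2)$ to $K_0$ is at most $2e^{-z_1-t}$, which tends to zero. Yet the solutions on the axis $z_2=0$ never enter $E$. The set $E$ has two connected components, so Problem 1 has no solution for $\mathcal O_a=E$ and $\tau_a^*=\mathrm{Id}$.

This difficulty does not arise if $K_0$ lies at a positive distance from $\mathbb R^2\setminus E$, or from $\mathbb R^m\setminus E$ in general, and in particular if $K_0$ is compact. Convergence of the distance then forces every solution to enter $E$, and Section 2.1 applies.
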